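\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cantor}{2^{\N}}
\newcommand{\wqo}{\textsc{wqo}}
\newcommand{\bqo}{\textsc{bqo}}
\newcommand{\Scat}{\mathsf{Scat}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fB}{\mathfrak{B}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\id}{id}
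\DeclareMathOperator{\Ray}{Ray}

\title{A short proof that continuous functions\\ are well-quasi-ordered}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Carroy and Pequignot that continuous reducibility well-quasi-orders the continuous functions from analytic zero-dimensional spaces to separable metrizable spaces. Three rules generate a better-quasi-ordered class of functions, and a local-to-global principle shows that this class contains all the scattered ones. No classification of functions is needed.
\end{abstract}

\section{Introduction}

\begin{definition}
Let $f:X\to Y$ and $g:X'\to Y'$ be functions between topological spaces. A \emph{reduction} of $f$ to $g$ is a pair of continuous maps $\sigma:X\to X'$ and $\tau:\im(g\sigma)\to\im f$ with $f=\tau g\sigma$. We write $f\leq g$ if there is one, and $f\equiv g$ if $f\leq g\leq f$.
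\end{definition}

Reductions compose, so $\leq$ is a quasi-order, known as \emph{continuous reducibility}. A quasi-order is a \emph{well-quasi-order} (\wqo{}) if every infinite sequence $(q_n)$ has $q_m\leq q_n$ for some $m<n$. This amounts to forbidding infinite antichains and infinite strictly descending chains.

From now on all spaces are metrizable. \emph{Zero-dimensional} means that the clopen sets form a base, and \emph{analytic} means that some Polish space maps continuously onto the space. Our purpose is to give a short proof of the following theorem of Carroy and Pequignot~\cite{CP}.

\begin{maintheorem}\label{main1}
The continuous functions with analytic zero-dimensional domain and separable metrizable codomain are well-quasi-ordered by $\leq$.
\end{maintheorem}

The proof also gives the two companion theorems of~\cite{CP}. Following that paper, call $f$ \emph{scattered} if every non-empty $A\subseteq\dom f$ has a non-empty relatively open subset on which $f$ is constant.

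\begin{maintheorem}\label{main2}
The continuous functions with zero-dimensional separable metrizable domain and countable metrizable codomain are well-quasi-ordered by $\leq$.
\end{maintheorem}

\begin{maintheorem}\label{main3}
The scattered continuous functions with zero-dimensional separable metrizable domain and metrizable codomain are well-quasi-ordered by $\leq$.
\end{maintheorem}

\subsection{The context}

On characteristic functions, continuous reducibility is Wadge reducibility up to complements. Van Engelen, Miller and Steel~\cite{vEMS} extended the well-quasi-ordering of Borel sets to Borel labellings of the Baire space. Carroy~\cite{Car} began the study of $\leq$ on continuous functions. He introduced a Cantor--Bendixson rank for them, settled the case of compact zero-dimensional domains, and raised the question that the theorems above answer. The finer relation of topological embeddability between continuous functions is not a \wqo{}~\cite{CPV}.

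The only earlier proof of the Main Theorems that we know is that of~\cite{CP}. It compares functions of different Cantor--Bendixson ranks through a General Structure Theorem. It then shows that each rank is generated by an explicit finite list of functions, with separate arguments at limits, successors of limits and double successors. This classification occupies most of that memoir. It says more than the Main Theorems, and we neither use it nor reprove it.

We do borrow several ideas from~\cite{CP}. The reduction to scattered functions and the notion of a ray are taken from there. So is the observation, made in the proof of local centeredness, that a \wqo{} hypothesis forces rays to stabilize on small neighbourhoods. Our wedge decompositions are modelled on their wedge operation, and the proof of Proposition~\ref{comparison} combines the diagonal cut of their Vertical Theorem with the method of their Disjointification Lemma. The overall plan is that of Laver's proof of Fra\"iss\'e's conjecture~\cite{Lav71}: first show that an inductively generated class is better-quasi-ordered, then use this fact to show that the class exhausts the scattered objects. What we add is a choice of generating rules for which this plan works, and the local-to-global principle (Proposition~\ref{localglobal}) that replaces the classification.

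\subsection{The strategy}

Like Carroy and Pequignot, we establish the stronger property of being a better-quasi-order (\bqo{}), recalled in Section~\ref{sec:bqo}. The next statement contains all three Main Theorems.

\begin{theorem}\label{bqo}
Consider the continuous functions $f:X\to Y$, with $X$ zero-dimensional separable metrizable and $Y$ metrizable, such that $X$ is analytic, or $Y$ is countable, or $f$ is scattered. This class is better-quasi-ordered by $\leq$.
\end{theorem}

Only the scattered functions matter, as the others form two equivalence classes (Section~\ref{sec:nonscat}). The difficulty is that reductions between pieces of $f$ and pieces of $g$ need not combine into a reduction of $f$ to $g$, because the images of the pieces of $g$ may meet or accumulate on one another.

In Section~\ref{sec:dec} we single out three kinds of decomposition for which the reductions can be combined. A minimal bad array argument then shows that the class $\cH$ generated by these decompositions is \bqo{}.

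In Section~\ref{sec:scat} we show that $\cH$ contains the scattered functions. The key point is that a function outside $\cH$ has restrictions outside $\cH$ over infinitely many disjoint open subsets of its codomain. In a minimal counterexample, each of these restrictions lies above every local piece of the function that belongs to $\cH$, and this yields a decomposition after all.

Apart from textbook topology, we quote only two classical results of \bqo{} theory, Theorems~\ref{ramsey} and~\ref{mba}. Everything else is proved below.

\section{Preliminaries}

We write $f|_A$ for the restriction of $f$ to $A$, and $f^{O}$ for its restriction to $f^{-1}(O)$. Every restriction of $f$ reduces to $f$. Neighbourhoods are open, and parts of a partition may be empty.

Let $\cF$ be the set of continuous functions from subspaces of $\cantor$ to $\cantor$, the empty function included. Let $\Scat$ be the set of scattered members of $\cF$.

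\subsection{Better-quasi-orders}\label{sec:bqo}

For an infinite $A\subseteq\N$, let $[A]^{\N}$ be the space of infinite subsets of $A$, with the topology inherited from $\cantor$. The shift $Z\mapsto Z^+=Z\setminus\{\min Z\}$ is continuous on it. An \emph{array} in a quasi-order $Q$ is a locally constant map $\varphi:[A]^{\N}\to Q$. It is \emph{bad} if $\varphi(Z)\not\leq\varphi(Z^+)$ for all $Z\in[A]^{\N}$, and $Q$ is \bqo{} if it has no bad array. Considering the arrays $Z\mapsto q_{\min Z}$ shows that every \bqo{} is a \wqo{}.

The first result we quote is the clopen case of the Galvin--Prikry theorem, due to Nash-Williams; see \cite[19.11]{Kec}.

\begin{theorem}\label{ramsey}
A locally constant map from $[A]^{\N}$ to a finite set is constant on $[B]^{\N}$ for some infinite $B\subseteq A$.
\end{theorem}

The second is Nash-Williams's minimal bad array lemma \cite{NW,Lav78}, in the form given by Simpson~\cite[Theorem 9.17]{Sim}. The version for locally constant arrays is stated and proved in~\cite{FPS}. We need it only for a partial ranking that comes from an ordinal-valued map.

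\begin{theorem}\label{mba}
Let $Q$ be a quasi-ordered set and $\rho$ a map from $Q$ to the ordinals. Write $p\prec q$ if $p\leq q$ and $\rho(p)<\rho(q)$. If $Q$ is not \bqo{}, then there is a bad array $\varphi:[A]^{\N}\to Q$ such that no bad array $\psi:[B]^{\N}\to Q$ with $B\subseteq A$ satisfies $\psi(Z)\prec\varphi(Z)$ for all $Z\in[B]^{\N}$.
\end{theorem}

For $S,T\subseteq Q$, write $S\leq T$ if each member of $S$ is below some member of $T$. This quasi-orders the power set $\cP(Q)$, and hence also $\cP(\cP(Q))$. A member $S$ of a family of subsets of $Q$ is \emph{minimal} if $T\leq S$ implies $S\leq T$ for every $T$ in the family. The following facts are standard.

\begin{lemma}\label{sets}
Let $Q$ be a quasi-ordered set.
\begin{enumerate}
\item If $\Phi:[A]^{\N}\to\cP(Q)$ is a bad array, there is a bad array $\psi:[A]^{\N}\to Q$ with $\psi(Z)\in\Phi(Z)$ for all $Z$.
\item If $Q$ is \wqo{}, every non-empty family of subsets of $Q$ has a minimal member.
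\end{enumerate}
\end{lemma}

\begin{proof}
Whenever $S\not\leq T$, choose $w(S,T)\in S$ below no member of $T$. For the first item, take $\psi(Z)=w(\Phi(Z),\Phi(Z^+))$. If the second fails, there is a sequence with $S_{n+1}\leq S_n\not\leq S_{n+1}$ for all $n$. Put $q_n=w(S_n,S_{n+1})$. For $m<n$, the element $q_n$ is below a member of $S_{m+1}$, so $q_m\not\leq q_n$. Thus $Q$ is not \wqo{}.
\end{proof}

\subsection{Non-scattered functions}\label{sec:nonscat}

The results of this subsection are known \cite{Car,CP}. We use three classical facts \cite[7.8, 7.12]{Kec}: zero-dimensional separable spaces embed in $\cantor$, countable spaces embed in $\Q$, and the eventually zero sequences form a copy of $\Q$ in $\cantor$.

\begin{lemma}\label{countable}
A scattered function with separable domain has countable image.
\end{lemma}

\begin{proof}
Let $W$ be the union of the open sets on which the function $f$ has countable image. By the Lindel\"of property, $f(W)$ is countable. If $W\neq\dom f$, there is an open $U\not\subseteq W$ such that $f$ is constant on $U\setminus W$. But then $f(U)$ is countable, so $U\subseteq W$.
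\end{proof}

\begin{lemma}\label{scheme}
If $h:P\to Y$ is continuous and not scattered, then $\id_{\Q}\leq h$. If $P$ is also completely metrizable, then $\id_{\cantor}\leq h$.
\end{lemma}

\begin{proof}
Fix metrics on $Y$ and $P$, the latter complete if possible. Take a non-empty $A\subseteq P$ such that $h$ is constant on no non-empty relatively open subset of $A$. For $s\in2^{<\N}$ we choose $x_s\in A$ and a closed ball $B_s$ around $x_s$, of positive radius at most $2^{-|s|}$, such that
\[
x_{s0}=x_s,\qquad B_{s0}\cup B_{s1}\subseteq B_s,\qquad \operatorname{dist}\bigl(h(B_{s0}),h(B_{s1})\bigr)>0 .
\]
To continue from $s$, pick $x_{s1}\in A$ in the interior of $B_s$ with $h(x_{s1})\neq h(x_s)$, and take both new radii small enough.

Let $D$ be the set of $a\in\cantor$ for which $\bigcap_nB_{a|n}$ is non-empty, and let $\sigma(a)$ be the unique point of this intersection. Then $\sigma:D\to P$ is continuous. For each $n$, the distance between $h\sigma(a)$ and $h\sigma(b)$ is bounded away from $0$ over all $a,b\in D$ with $a|n\neq b|n$. So $h\sigma$ has a continuous inverse $\tau$, and $(\sigma,\tau)$ reduces $\id_D$ to $h$. Finally, $D$ contains every eventually zero sequence, and $D=\cantor$ if the metric is complete.
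\end{proof}

\begin{proposition}\label{trichotomy}
Every function $f:X\to Y$ as in Theorem~\ref{bqo} is equivalent to $\id_{\Q}$, to $\id_{\cantor}$, or to a member of $\Scat$.
\end{proposition}

\begin{proof}
If $f$ is scattered, then $\im f$ is countable. So both $X$ and $\im f$ embed in $\cantor$, and $f$ is equivalent to a member of $\Scat$.

If $f$ is not scattered and $\im f$ is countable, then $\id_{\Q}\leq f$ by Lemma~\ref{scheme}. An embedding $e:\im f\to\Q$ gives the reduction $(ef,e^{-1})$ of $f$ to $\id_{\Q}$.

In the remaining case $\im f$ is uncountable and $X$ is analytic. Let $\pi$ map a Polish space continuously onto $X$. By Lemma~\ref{countable}, $f\pi$ is not scattered, so $\id_{\cantor}\leq f\pi\leq f$ by Lemma~\ref{scheme}. An embedding $e:X\to\cantor$ gives the reduction $(e,fe^{-1})$ of $f$ to $\id_{\cantor}$.
\end{proof}

\subsection{Gluing and rays}

Every open cover of a subspace of $\cantor$ is refined by a countable clopen partition: refine it by a sequence of clopen sets, and remove from each set the earlier ones.

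\begin{lemma}[Gluing]\label{gluing}
Let $f,g\in\cF$, let $(X_i)_{i\in I}$ partition $\dom f$ into open sets, and let $(O_i)_{i\in I}$ be pairwise disjoint open subsets of $\cantor$. If $(\sigma_i,\tau_i)$ reduces $f|_{X_i}$ to $g^{O_i}$ for each $i$, then $(\bigcup_i\sigma_i,\bigcup_i\tau_i)$ reduces $f$ to $g$.
\end{lemma}

\begin{proof}
The map $\sigma=\bigcup_i\sigma_i$ is continuous. The sets $\dom\tau_i=\im(g\sigma)\cap O_i$ partition $\im(g\sigma)$ into relatively open sets, so $\bigcup_i\tau_i$ is a continuous function too.
\end{proof}

For $p\in\cantor$ and $n\in\N$, put
\[
N_n(p)=\{y\in\cantor\mid y|n=p|n\},\qquad R_n(p)=N_n(p)\setminus N_{n+1}(p).
\]
The clopen sets $R_n(p)$ partition $\cantor\setminus\{p\}$. For $f\in\cF$, the function $f^{R_n(p)}$ is the \emph{ray of $f$ at $p$} of index $n$, and we let
\[
\Ray_p(f)=\{f^{R_n(p)}\mid n\in\N\}.
\]
If $h$ is a restriction of $f$, then each ray of $h$ at $p$ is a restriction of a ray of $f$ at $p$, so $\Ray_p(h)\leq\Ray_p(f)$. Note also that the rays of $f^{N_m(p)}$ at $p$ are empty for indices less than $m$, and agree with those of $f$ for the other indices.

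\section{Decompositions}\label{sec:dec}

\subsection{Definition and examples}

Let $f\in\cF$ and $f(x)=p$. A neighbourhood $U$ of $x$ in $\dom f$ is \emph{stable} for $x$ if
\[
\Ray_p(f|_U)\leq\Ray_p(f|_V)\quad\text{for every neighbourhood $V$ of $x$ in $\dom f$.}
\]

\begin{definition}\label{decomposition}
A \emph{decomposition} of $f\in\cF$ is of one of the following three kinds. Each determines a set $\cA$ of restrictions of $f$ and a family $\fB$ of sets of restrictions of $f$.
\begin{description}
\item[Splitting.] A clopen set $O\subseteq\cantor$. Here
\[
\cA=\{f^{O}\},\qquad \fB=\bigl\{\{f^{\cantor\setminus O}\}\bigr\}.
\]
\item[Repetition.] A clopen partition $(X_i)_{i\in I}$ of $\dom f$, with $I\subseteq\N$, and pairwise disjoint open sets $(O_n)_{n\in\N}$ of $\cantor$, such that $f|_{X_i}\leq f^{O_n}$ for all $i$ and $n$. Here
\[
\cA=\{f|_{X_i}\mid i\in I\},\qquad \fB=\emptyset.
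\]
\item[Wedge.] A point $p\in\cantor$ such that $\Ray_p(f)\leq\Ray_p(f^{N_m(p)})$ for all $m$, and a stable neighbourhood $U_x$ for each $x\in f^{-1}(p)$. Here
\[
\cA=\Ray_p(f),\qquad \fB=\{\Ray_p(f|_{U_x})\mid x\in f^{-1}(p)\}.
\]
\end{description}
The \emph{pieces} of the decomposition are the members of $\cA\cup\bigcup\fB$.
\end{definition}

The empty function has a repetition with no pieces. A constant function has a wedge decomposition with only empty pieces. An injection of an infinite discrete space has a repetition whose pieces have one-point domains, however complicated its image may be.

\subsection{Comparing decompositions}

\begin{proposition}[Comparison]\label{comparison}
Let $f,g\in\cF$ have decompositions of the same kind, determining $(\cA,\fB)$ and $(\cA',\fB')$ respectively. If $\cA\leq\cA'$ and $\fB\leq\fB'$, then $f\leq g$.
\end{proposition}

\begin{proof}
For splittings this is Lemma~\ref{gluing}. For repetitions, let $(X_i)$ be the partition for $f$ and $(O'_n)$ the open sets for $g$. Each $f|_{X_i}$ reduces to a piece of $g$, hence to $g^{O'_i}$, and Lemma~\ref{gluing} applies again.

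Now let the decompositions be wedges, at $p$ for $f$ and at $q$ for $g$. Write $X=\dom f$ and $F=f^{-1}(p)$. We cut each ray of $f$ into finitely many cells, and give every cell its own ray of $g$.

\smallskip
\emph{The cells.} The stable neighbourhoods $U_x$, for $x\in F$, together with $X\setminus F$, form an open cover of $X$. Refine it by a clopen partition $(P_i)_{i\in\N}$, and let $I=\{i\mid P_i\cap F\neq\emptyset\}$. For $i\in I$, the set $P_i$ lies in some $U_x$. By $\fB\leq\fB'$ and the stability of the neighbourhoods chosen for $g$, there is therefore $z_i\in g^{-1}(q)$ such that
\begin{equation}\label{vertical}
\Ray_p(f|_{P_i})\leq\Ray_q(g|_V)\quad\text{for every neighbourhood $V$ of $z_i$ in $\dom g$.}
\end{equation}
Likewise, $\cA\leq\cA'$ and the condition on $q$ give
\begin{equation}\label{diagonal}
\Ray_p(f)\leq\Ray_q(g^{N_m(q)})\quad\text{for every $m$.}
\end{equation}
For each $n$, cut $f^{-1}(R_n(p))$ into the finitely many clopen sets
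\[
C_{i,n}=f^{-1}(R_n(p))\cap P_i\quad(i\in I,\ i\leq n),\qquad
D_n=f^{-1}(R_n(p))\setminus\bigcup_{i\in I,\ i\leq n}P_i .
\]
The non-empty ones are the \emph{cells of level $n$}. The cells of all levels form a countable partition of $X\setminus F$.

\smallskip
\emph{Placing the cells.} Given a cell $C$ and $m\in\N$, there are $k\geq m$ and a reduction $(\sigma_C,\tau_C)$ of $f|_C$ to $g^{R_k(q)}$ such that
\begin{equation}\label{close}
\sigma_C(C)\subseteq N_n(z_i)\quad\text{if }C=C_{i,n}.
\end{equation}
Indeed, for $C=D_n$ use \eqref{diagonal}, and for $C=C_{i,n}$ use \eqref{vertical} with $V=N_n(z_i)\cap g^{-1}(N_m(q))$. In both cases the ray obtained is non-empty, so its index is at least $m$. Treating the cells one at a time, we choose such reductions with pairwise distinct indices $k=k(C)$.

\smallskip
\emph{The reduction.} By Lemma~\ref{gluing}, the unions of the maps $\sigma_C$ and $\tau_C$ reduce $f|_{X\setminus F}$ to $g$, and $q$ is in no $\dom\tau_C$. Extend these unions to maps $\sigma$ and $\tau$ by setting $\sigma(x)=z_i$ for $x\in P_i\cap F$, and $\tau(q)=p$ if $F\neq\emptyset$. Then $f=\tau g\sigma$. Since $F$ and $\{q\}$ are closed, it only remains to check the continuity of $\sigma$ at the points of $F$, and of $\tau$ at $q$.

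Let $x\in P_i\cap F$ and $n\geq i$. The neighbourhood $P_i\cap f^{-1}(N_n(p))$ of $x$ is the union of $P_i\cap F$ and the sets $C_{i,l}$ for $l\geq n$. By \eqref{close}, $\sigma$ maps it into $N_n(z_i)$. So $\sigma$ is continuous at $x$.

Given $n$, choose $m$ larger than $k(C)$ for each of the finitely many cells $C$ of level less than $n$. Any $y\neq q$ in $N_m(q)\cap\dom\tau$ then lies in $\dom\tau_C$ for a cell $C$ of level at least $n$, so $\tau(y)\in f(C)\subseteq N_n(p)$. Thus $\tau$ is continuous at $q$.
\end{proof}

\subsection{The generated class}

\begin{definition}
By recursion on the ordinal $\alpha$, let $\cH_\alpha$ be the set of $f\in\cF$ that have a decomposition with all pieces in $\bigcup_{\beta<\alpha}\cH_\beta$. Let $\cH=\bigcup_\alpha\cH_\alpha$, and for $f\in\cH$ let $\rho(f)$ be the least $\alpha$ with $f\in\cH_\alpha$.
\end{definition}

Thus $\cH$ contains the empty function, and it contains every function that has a decomposition with all pieces in $\cH$.

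\begin{theorem}\label{Hbqo}
The set $\cH$ is better-quasi-ordered by $\leq$.
\end{theorem}

\begin{proof}
For each $f\in\cH$, fix a decomposition whose pieces lie in $\cH$ and have smaller $\rho$-value than $f$, and let it determine $(\cA_f,\fB_f)$. As pieces are restrictions, each piece $h$ of $f$ satisfies $h\prec f$ in the notation of Theorem~\ref{mba}.

Suppose that $\cH$ is not \bqo{}, and let $\varphi:[A]^{\N}\to\cH$ be the bad array given by Theorem~\ref{mba}. By Theorem~\ref{ramsey}, there is an infinite $B\subseteq A$ such that both the kind of the decomposition of $\varphi(Z)$ and the truth value of $\cA_{\varphi(Z)}\leq\cA_{\varphi(Z^+)}$ are constant for $Z\in[B]^{\N}$.

If this inequality always fails, then $Z\mapsto\cA_{\varphi(Z)}$ is a bad array on $[B]^{\N}$. If it always holds, then $Z\mapsto\fB_{\varphi(Z)}$ is a bad array on $[B]^{\N}$, by Proposition~\ref{comparison}. Applying Lemma~\ref{sets}(1), once in the first case and twice in the second, we get a bad array $\psi:[B]^{\N}\to\cH$ such that $\psi(Z)$ is always a piece of $\varphi(Z)$. This contradicts the choice of $\varphi$.
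\end{proof}

\section{Scattered functions}\label{sec:scat}

\begin{definition}
A function $f\in\cF$ is \emph{tame} if $f|_A\in\cH$ for every $A\subseteq\dom f$, and \emph{wild} otherwise. It is \emph{locally tame} if every point of $\dom f$ has a neighbourhood $U$ such that $f|_U$ is tame.
\end{definition}

Tameness and local tameness pass to restrictions, and the empty function is tame. Splittings show that, for disjoint clopen sets $O,O'\subseteq\cantor$,
\begin{equation}\label{union}
f^{O},f^{O'}\in\cH\quad\Longrightarrow\quad f^{O\cup O'}\in\cH .
\end{equation}
Applying this to all restrictions of $f$, we see that $f^{O\cup O'}$ is tame whenever $f^O$ and $f^{O'}$ are.

\subsection{Tame and wild rays}

\begin{lemma}\label{tamerays}
Let $f\in\cF$ and $p\in\cantor$. If every ray of $f$ at $p$ is tame, then $f$ is tame.
\end{lemma}

\begin{proof}
The hypothesis passes to restrictions, so it is enough to show that $f\in\cH$. For every restriction $h$ of $f$, the set $\Ray_p(h)$ is included in $\cH$, which is \wqo{} by Theorem~\ref{Hbqo}. So Lemma~\ref{sets}(2) applies to any non-empty family of such sets.

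Choose $m$ for which $\Ray_p(f^{N_m(p)})$ is minimal, and put $h=f^{N_m(p)}$. By minimality, $\Ray_p(h)\leq\Ray_p(h^{N_l(p)})$ for all $l$. Next, for each $x\in h^{-1}(p)$, choose a neighbourhood $U_x$ of $x$ in $\dom h$ for which $\Ray_p(h|_{U_x})$ is minimal. It is stable, since every neighbourhood $V$ of $x$ satisfies
\[
\Ray_p(h|_{U_x})\leq\Ray_p(h|_{U_x\cap V})\leq\Ray_p(h|_V).
\]
Thus $h$ has a wedge decomposition with all pieces in $\cH$, and $h\in\cH$. Adding back the first $m$ rays of $f$ by \eqref{union}, we get $f\in\cH$.
\end{proof}

\begin{lemma}\label{wildrays}
If $f\in\cF$ is wild, there is $p\in\cantor$ such that $f^{R_n(p)}$ is wild for infinitely many $n$.
\end{lemma}

\begin{proof}
If $f$ is wild over a basic clopen subset of $\cantor$, then by \eqref{union} it is wild over one of the two halves of that set. So we can choose $p$, one digit at a time, such that $f^{N_m(p)}$ is wild for all $m$. By Lemma~\ref{tamerays}, $f^{N_m(p)}$ has a wild ray at $p$. Being non-empty, it is a ray of $f$ of index at least $m$.
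\end{proof}

\subsection{From local to global}

\begin{proposition}[Local-to-global principle]\label{localglobal}
Every locally tame function is tame.
\end{proposition}

\begin{proof}
For $h\in\cF$, let $L(h)=\{g\in\cH\mid g\leq h\}$. These sets are downward closed in $\cH$, so on them $\leq$ is inclusion. Suppose that $f$ is locally tame and wild. By Theorem~\ref{Hbqo} and Lemma~\ref{sets}(2), among the restrictions of $f$ that are not in $\cH$ there is one, say $h$, for which $L(h)$ is minimal.

Since $h$ is wild, Lemma~\ref{wildrays} gives pairwise disjoint clopen sets $(O_n)_{n\in\N}$ such that each $h^{O_n}$ is wild. Let $h_n$ be a restriction of $h^{O_n}$ that is not in $\cH$. Then $L(h_n)\subseteq L(h)$, so $L(h_n)=L(h)$ by minimality.

Since $h$ is locally tame, its domain has a clopen partition $(X_i)_{i\in\N}$ with $h|_{X_i}\in\cH$ for all $i$. Now $h|_{X_i}\in L(h)=L(h_n)$, that is,
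\[
h|_{X_i}\leq h_n\leq h^{O_n}\qquad\text{for all $i$ and $n$.}
\]
This is a repetition of $h$ with all pieces in $\cH$. So $h\in\cH$, a contradiction.
\end{proof}

\begin{theorem}\label{exhaust}
Every $f\in\Scat$ is tame. In particular, $\Scat\subseteq\cH$.
\end{theorem}

\begin{proof}
Let $W$ be the union of the open sets $U\subseteq\dom f$ such that $f|_U$ is tame. By Proposition~\ref{localglobal}, $f|_W$ is tame. Suppose that $W\neq\dom f$. As $f$ is scattered, there is an open $U\not\subseteq W$ such that $f$ takes a single value $p$ on $U\setminus W$. The rays of $f|_U$ at $p$ are then restrictions of $f|_W$, so they are tame. By Lemma~\ref{tamerays}, $f|_U$ is tame, and hence $U\subseteq W$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bqo} and of Main Theorems~\ref{main1}, \ref{main2} and~\ref{main3}]
Suppose that the class in Theorem~\ref{bqo} has a bad array. By Proposition~\ref{trichotomy} and Theorem~\ref{exhaust}, we may replace its values by equivalent ones in $\cH\cup\{\id_{\Q},\id_{\cantor}\}$. By Theorem~\ref{ramsey}, some restriction of the resulting bad array is constant or has all its values in $\cH$. A constant array is not bad, and the other case contradicts Theorem~\ref{Hbqo}. This proves Theorem~\ref{bqo}. The Main Theorems follow because every \bqo{} is a \wqo{}.
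\end{proof}

\section{Concluding remarks and an open question}

The inclusion in Theorem~\ref{exhaust} is an equality. Indeed, in each kind of decomposition the domains of the pieces are open and cover $\dom f$, except possibly for one fibre. A non-empty subset of $\dom f$ either meets one of these open sets or lies in that fibre, so $f$ is scattered whenever its pieces are. Hence $\Scat$ is exactly the class generated by splittings, repetitions and wedges. This is an analogue for functions of Hausdorff's inductive description of the scattered linear orders.

The longer proof in~\cite{CP} retains two advantages. It needs only a weak fragment of \bqo{} theory, whereas the general minimal bad array lemma is logically strong~\cite{FPS}. It also shows that each Cantor--Bendixson level of $\Scat$ is finitely generated. Carroy and Pequignot ask whether finite generation can be deduced from the \bqo{} property. Proposition~\ref{comparison} suggests a more specific form of their question.

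\begin{question}
Can one prove finite generation directly, by bounding the number of inequivalent pairs $(\cA,\fB)$ needed to decompose the functions of a given Cantor--Bendixson rank?
\end{question}

\end{document}
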